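\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Dimension of the Attractor for a Nonequilibrium Stefan Problem:
A Proof by Bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the two-phase Stefan problem with interface kinetics and heat
losses. Frankel and Roytburd proved that its attractor has finite Hausdorff
dimension and gave an explicit bound. We obtain their theorem from a scalar
linear equation for the Fourier transform of the temperature and from repeated
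bisection of an interval. The proof uses no linearization, volume elements or
abstract dimension theorem. It requires only bounded Lipschitz kinetics,
applies to the box-counting dimension, and gives a smaller bound for all
values of the parameters.
\end{abstract}

\section{Introduction}

This paper concerns the long-time behavior of a sharp-interface model of solid
combustion and rapid solidification. In numerical experiments the front
pulsates, undergoes period doublings and becomes chaotic, much as a system with
a few degrees of freedom would \cite{FRS}. Frankel and Roytburd accounted for
this first in the one-phase version of the model \cite{FR1}. For the two-phase
model they constructed a compact attractor in \cite{FR2}, and in \cite{FR} they
proved that its Hausdorff dimension is finite and explicitly bounded. Our
purpose is to give an elementary proof of the last result.

The unknowns are the temperature $u(x,t)$ and the position $s(t)$ of the
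interface, whose velocity is $v=s'$. They satisfy
\begin{gather}
u_t=u_{xx}-\gamma u,\qquad x\neq s(t),\quad t>0,\label{heat}\\
u(x,0)=u_0(x),\qquad s(0)=0,\label{init}\\
v(t)=g(u(s(t),t)),\label{kin}\\
u_x(s(t)+0,t)-u_x(s(t)-0,t)=v(t).\label{jump}
\end{gather}
Here $\gamma>0$ is the rate of heat loss, the kinetic law (\ref{kin}) ties the
velocity to the interface temperature, and (\ref{jump}) is the heat balance at
the interface. We assume only that, for some $V,L>0$,
\begin{equation}
|g(a)|\le V,\qquad |g(a)-g(b)|\le L|a-b|\qquad(a,b\in\R).\label{hyp}
\end{equation}
\textit{We show that the box-counting dimension of the attractor is at most}
\begin{equation}
D=\frac{L^2}{\gamma}\Bigl(2+\frac{V}{\sqrt\gamma}\Bigr),\label{D}
\end{equation}
and that $D$ is always smaller than the bound of \cite{FR}.

The proof in \cite{FR}, the only earlier one known to us, follows the volume
contraction method of Constantin, Foias and Temam (see \cite{Temam}). It needs
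weighted estimates for the derivative of a heat potential on both sides of the
interface, regularity of the attractor, solvability of the linearized problem,
a trace estimate, and differentiability of the semigroup. None of these steps
appears below.

Our argument belongs to the other classical family of methods, in which one
estimates differences of solutions and iterates a covering. These methods go
back to Mallet-Paret \cite{MP}, Foias and Temam \cite{FT} and Ladyzhenskaya
\cite{Lad}; see \cite{Zelik} for a survey. Recent versions for nonsmooth
equations \cite{PPZ,Kas} rest on a compact Sobolev embedding, which is not
available on the whole line. Three other known ideas enter the proof. Control
of a solution by its low frequencies is due to Foias and Prodi \cite{FP}.
Weighted supremum norms of the Fourier transform are familiar from the
Navier--Stokes equations \cite{LS}. Tracking an orbit with exponentially
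improving accuracy by a fixed number of bits per time step is a device of
state estimation \cite{LM}.

What is specific to the present problem is a cancellation. In the frame of the
interface, a perturbation of the velocity forces the heat equation through the
distribution $u_x-\delta$. We observe that on the attractor \textit{the Fourier
transform of $u_x-\delta$ has modulus at most one}. It follows that the
difference of two solutions is controlled by one slowly varying real number,
the low-frequency part of its value at the interface. Halving the range of this
number once in each time step produces the required coverings.

Sections 2 and 3 describe the solutions and the attractor. Their content is
essentially known, and we include short proofs so that no estimate from
\cite{FR2,FR} is needed. The dimension is estimated in Sections 4 and 5.

\section{Representation of solutions: Known results}

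Equations (\ref{heat}) and (\ref{jump}) together say that
$u_t=u_{xx}-\gamma u-v\,\delta(x-s(t))$. From now on we measure $x$ from the
interface, that is, we write $u(x,t)$ for $u(x+s(t),t)$. With
\[
\Gamma(x,t)=(4\pi t)^{-1/2}\exp\Bigl(-\gamma t-\frac{x^2}{4t}\Bigr),
\]
Duhamel's formula and the kinetic law read, for $t>t_0$,
\begin{align}
u(x,t)={}&\int_\R\Gamma(x+s(t)-s(t_0)-\xi,\,t-t_0)\,u(\xi,t_0)\,d\xi\nonumber\\
&-\int_{t_0}^t\Gamma(x+s(t)-s(\tau),\,t-\tau)\,v(\tau)\,d\tau,\label{duh}\\
s'(t)={}&v(t)=g(u(0,t)).\label{vel}
\end{align}

\begin{theorem}[\cite{FQR}; see also \cite{FR2}]\label{exist}
Let $g$ be continuously differentiable, decreasing and negative on
$[0,\infty)$, with $g(a)/a\to0$ as $a\to\infty$. For every bounded continuous
$u_0\ge0$, problem (\ref{heat})--(\ref{jump}) has a unique bounded classical
solution. It is nonnegative, exists for all $t>0$, and satisfies
(\ref{duh})--(\ref{vel}).
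\end{theorem}

We use this theorem only to identify the classical problem with the integral
one. By a \textit{solution} we shall mean a continuous function $u$, bounded on
bounded time intervals, that satisfies (\ref{duh})--(\ref{vel}). A kinetic
function given on $[0,\infty)$ is extended by $g(a)=g(0)$ for $a<0$, which has
no effect on nonnegative solutions.

Under (\ref{hyp}) alone, every bounded continuous $u_0$ generates a unique
global solution, by the usual contraction argument. Indeed, take $t_0=0$ and
insert in (\ref{duh}) two continuous velocities that are bounded by $V$ and
differ by at most $\eta$. Since $\Gamma(x,r)\le(4\pi r)^{-1/2}$,
$|\Gamma_x(x,r)|\le1/r$ and $\int|\Gamma_x(x,r)|\,dx\le r^{-1/2}$, the two
values of $u(0,t)$ differ by at most $(\sqrt t\,\sup|u_0|+\sqrt t+Vt)\,\eta$.
Hence $v\mapsto g(u(0,\cdot))$ is a contraction on a time interval whose length
depends only on $L$, $V$ and $\sup|u_0|$. By (\ref{duh}) we have
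$|u|\le\sup|u_0|+V/(2\sqrt\gamma)$, so the step can be repeated indefinitely.
We write $T(t)u_0=u(\cdot,t)$.

\section{Complete solutions and the attractor}

As in \cite{FR}, let $C_\alpha$ be the space of continuous functions with
finite norm $|f|_\alpha=\sup e^{\alpha|x|}|f(x)|$, where
\begin{equation}
\alpha\ge0,\qquad \kappa:=\gamma-\alpha V-\alpha^2>0.\label{alpha}
\end{equation}
If $|\sigma|\le Vr$, then $e^{\alpha|x|}\le e^{\alpha Vr}e^{\alpha|x+\sigma|}$,
and completing the square gives
\begin{equation}
|\Gamma(\cdot+\sigma,r)|_\alpha\le\frac{e^{-\kappa r}}{\sqrt{4\pi r}},\qquad
\int_\R e^{\alpha|x|}\,\Gamma(x+\sigma,r)\,dx\le2e^{-\kappa r}.\label{kernel}
\end{equation}
Thus the first term in (\ref{duh}) has norm at most
$2e^{-\kappa(t-t_0)}|u(\cdot,t_0)|_\alpha$, and the second has norm at most
$V/(2\sqrt\kappa)$. In particular, every ball about the origin of radius
greater than $V/(2\sqrt\kappa)$ is absorbing.

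Let $\E$ be the set of solutions that are defined and bounded on $\R\times\R$.
For $u\in\E$ we may let $t_0\to-\infty$ in (\ref{duh}):
\begin{equation}
u(x,t)=-\int_{-\infty}^t\Gamma(x+s(t)-s(\tau),\,t-\tau)\,v(\tau)\,d\tau.
\label{complete}
\end{equation}
Conversely, (\ref{complete}) implies (\ref{duh}) by the semigroup property of
$\Gamma$. Since $\E$ is invariant under time shifts, the set
\begin{equation}
\A=\{u(\cdot,t):u\in\E\}\label{A}
\end{equation}
does not depend on $t$, and $T(t)\A=\A$. By (\ref{kernel}) and
(\ref{complete}), $\A$ is bounded in $C_\alpha$.

\begin{proposition}\label{attr}
For every $\alpha$ satisfying (\ref{alpha}), the set $\A$ is nonempty and
compact in $C_\alpha$ and attracts the bounded subsets of $C_\alpha$. It is the
$\omega$-limit set of every bounded absorbing set.
\end{proposition}

\begin{proof}
Let $f_n$ be bounded in $C_\alpha$ and let $t_n\to\infty$. We claim that a
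subsequence of $T(t_n)f_n$ converges in $C_\alpha$ to a point of $\A$.

Let $u_n$ be the solution equal to $f_n$ at time $-t_n$. Extend its velocity
$v_n$ by zero to earlier times and put $s_n(t)=\int_0^tv_n$. Along a
subsequence, $v_n\to v$ weakly-$*$ in $L^\infty(\R)$, so that
$s_n(t)\to s(t)=\int_0^tv$ for every $t$. Define $u$ by (\ref{complete}) with
these $s$ and $v$. As a single-layer heat potential with bounded density, $u$
is continuous, and it is bounded by (\ref{kernel}).

Fix $(x,t)$ and write (\ref{duh}) for $u_n$ with $t_0=-t_n$. The first term
tends to zero. The kernel in the second converges in $L^1(d\tau)$, by
(\ref{kernel}) and dominated convergence. Hence $u_n(x,t)\to u(x,t)$, and so
$v_n(t)\to g(u(0,t))$ for every $t$. After changing $v$ on a null set we have
$v=g(u(0,\cdot))$, that is, $u\in\E$. At $t=0$ the integrands in the second
term now converge in $C_\alpha$ for every $\tau<0$. A second use of
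(\ref{kernel}) and dominated convergence gives $u_n(\cdot,0)\to u(\cdot,0)$ in
$C_\alpha$, as claimed.

The claim shows that $\A$ is nonempty, attracts every bounded set $B$, and
contains $\omega(B)$. It gives compactness because any sequence in $\A$ has the
form $T(n)f_n$ with $f_n\in\A$. Finally, an absorbing set $B$ contains
$T(t)\A=\A$, so that $\omega(B)\supset\A$.
\end{proof}

Thus the attractors $\A_\alpha$ of \cite{FR}, which are defined as
$\omega$-limit sets of absorbing balls, all coincide with $\A$.

\section{A priori estimates for the Fourier transform}

We write $\hat f(k)=\int e^{-ikx}f(x)\,dx$. Both propositions of this section
rest on the following simple fact.

\begin{lemma}\label{ode}
Let $y$ be a bounded solution of $y'=-(a+ib(\tau))y+F(\tau)$ on $(-\infty,t]$,
where $a>0$ is a constant, $b$ is real and continuous, and $|F|\le B$. Then
$|y|\le B/a$.
\end{lemma}

\begin{proof}
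By variation of constants,
$|y(\tau)|\le e^{-a(\tau-\tau_0)}|y(\tau_0)|+B/a$ for $\tau_0<\tau$. Let
$\tau_0\to-\infty$.
\end{proof}

\subsection{Estimates for one solution}

\begin{proposition}\label{one}
Every $u\in\E$ satisfies, for all real $k$ and $t$,
\begin{gather}
\hat u_t=-(k^2+\gamma)\hat u+v\,(ik\hat u-1),\label{four}\\
|\hat u|\le\frac{V}{k^2+\gamma},\qquad |ik\hat u-1|\le1.\label{key}
\end{gather}
\end{proposition}

\begin{proof}
The transform of (\ref{complete}) is
\[
\hat u(k,t)=-\int_{-\infty}^t
e^{-(k^2+\gamma)(t-\tau)+ik(s(t)-s(\tau))}\,v(\tau)\,d\tau.
\]
This gives (\ref{four}) and the first inequality. For fixed $k$ the function
$q=ik\hat u-1$ is therefore bounded, and (\ref{four}) multiplied by $ik$
becomes
\[
q_t=-(k^2+\gamma-ikv)\,q-(k^2+\gamma).
\]
Lemma \ref{ode} with $a=B=k^2+\gamma$ yields $|q|\le1$.
\end{proof}

Since $\hat u$ is integrable, the interface temperature is
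$u(0,t)=\frac1{2\pi}\int\hat u(k,t)\,dk$. We shall follow its low-frequency
part
\[
Pu(t)=\frac1{2\pi}\int_{-K}^{K}\hat u(k,t)\,dk,
\]
which is a real number because $u$ is real. We fix the cutoff $K$, an amplitude
$R$ and a time step $h$ by
\[
K=\frac{\pi L}{4},\qquad R=\frac{2V}{\sqrt\gamma},\qquad
\frac1h=L^2\Bigl(2+\frac V{\sqrt\gamma}\Bigr).
\]
Integrating the first inequality in (\ref{key}), we get
\begin{equation}
|u(0,t)|\le R/4,\qquad |Pu(t)|\le R/4\qquad(u\in\E).\label{start}
\end{equation}

\subsection{Estimates for the difference of two solutions}

For $u_1,u_2\in\E$ we call
\[
z(x,t)=e^{3\gamma t/4}\,\bigl(u_1(x,t)-u_2(x,t)\bigr)
\]
their \textit{magnified difference}.

\begin{proposition}\label{two}
Suppose that $|z(0,\tau)|\le R$ for all $\tau\le t$. Then for all $\tau\le t$
\begin{gather}
|\hat z(k,\tau)|\le\frac{LR}{k^2+\gamma/4},\label{size}\\
|z(0,\tau)-Pz(\tau)|<\frac R2,\qquad |(Pz)'(\tau)|\le\frac{R}{4h}.\label{slow}
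\end{gather}
\end{proposition}

\begin{proof}
Subtracting the equations (\ref{four}) for $u_1$ and $u_2$, we find
\begin{equation}
\hat z_\tau=-\Bigl(k^2+\frac\gamma4-ikv_1\Bigr)\hat z+F,\qquad
F=e^{3\gamma\tau/4}(v_1-v_2)(ik\hat u_2-1).\label{diff}
\end{equation}
By (\ref{hyp}) and (\ref{key}), $|F|\le L|z(0,\tau)|\le LR$. Since
$\hat z(k,\cdot)$ is bounded on $(-\infty,t]$, Lemma \ref{ode} gives
(\ref{size}). Consequently
\[
|z(0,\tau)-Pz(\tau)|\le\frac1{2\pi}\int_{|k|>K}\frac{LR}{k^2}\,dk
=\frac{4R}{\pi^2}<\frac R2.
\]
Next we insert (\ref{size}) in (\ref{diff}). As
$k^2+\gamma/4\ge|k|\sqrt\gamma$, we obtain
$|\hat z_\tau|\le LR\,(2+V/\sqrt\gamma)$, and so
\[
|(Pz)'(\tau)|\le\frac K\pi\,LR\,\Bigl(2+\frac V{\sqrt\gamma}\Bigr)=\frac R{4h}.
\]
\end{proof}

\section{Bisection and the dimension of the attractor}

Call a set $S\subset\E$ a \textit{bundle at time $t$} if the magnified
difference of any two of its elements satisfies
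\[
|z(0,\tau)|\le R\ \text{ for all }\tau\le t,\qquad |Pz(t)|\le R/2.
\]
By (\ref{start}), $\E$ itself is a bundle at time $0$.

\begin{lemma}\label{bisect}
A bundle at time $t$ is the union of two bundles at time $t+h$.
\end{lemma}

\begin{proof}
As $u$ runs over the bundle, the numbers $e^{3\gamma t/4}Pu(t)$ lie in an
interval of length $R/2$. Cut this interval in half and divide the bundle
accordingly. For two solutions in the same part, $|Pz(t)|\le R/4$. Let $t^*$ be
the largest time in $[t,t+h]$ such that $|z(0,\tau)|\le R$ for all
$\tau\le t^*$. Proposition \ref{two} applies up to $t^*$, and (\ref{slow})
gives
\[
|Pz(t^*)|\le\frac R4+h\,\frac R{4h}=\frac R2,\qquad
|z(0,t^*)|<\frac R2+\frac R2=R.
\]
Since $z(0,\cdot)$ is continuous, the strict inequality forces $t^*=t+h$. Hence
each part is a bundle at time $t+h$.
\end{proof}

Let $N(\varepsilon)$ be the least number of sets of diameter at most
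$\varepsilon$ that cover $\A$. The box-counting dimension is
$\dim_B\A=\limsup_{\varepsilon\to0}\ln N(\varepsilon)/\ln(1/\varepsilon)$, and
the Hausdorff dimension $\dim_H\A$ never exceeds it. We can now prove the main
result.

\begin{theorem}\label{main}
Assume (\ref{hyp}). In each of the norms of $L^2(\R)$, $H^1(\R)$ and
$L^\infty(\R)$,
\[
\dim_H\A\le\dim_B\A\le D=\frac{L^2}{\gamma}\Bigl(2+\frac V{\sqrt\gamma}\Bigr).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{bisect}, $\E$ is the union of $2^n$ bundles at time $nh$. By
(\ref{A}), their sections at time $nh$ cover $\A$. If $f_1$ and $f_2$ lie in
the same section, then (\ref{size}) gives
\[
|\hat f_1(k)-\hat f_2(k)|\le\frac{LR}{k^2+\gamma/4}\,e^{-3\gamma nh/4}.
\]
By Plancherel's theorem and the inversion formula, each section has diameter at
most $\varepsilon_n=Ce^{-3\gamma nh/4}$ in all three norms, with $C$
independent of $n$. Thus $N(\varepsilon)\le2^n$ for
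$\varepsilon_n\le\varepsilon<\varepsilon_{n-1}$, and
\[
\dim_B\A\le\frac{4\ln2}{3\gamma h}<\frac1{\gamma h}=D.
\]
\end{proof}

It remains to compare constants. In \cite{FR} the function $g$ is decreasing
and differentiable, with
\begin{equation}
-V^0\le g\le-v_0<0,\qquad -(g^{-1})'\ge\nu_0>0,\label{FRhyp}
\end{equation}
and the bound is expressed through
\begin{gather*}
\mathcal M=V^0\max\Bigl[\frac8{ev_0},\
\frac12\Bigl(1+\frac{V^0}{v_0}\Bigr)e^{\alpha},\ \frac2{\sqrt\gamma}+6\Bigr],\\
\alpha'_{\min}=\min\Bigl(\frac{v_0}8,\frac\gamma{2V^0}\Bigr),\qquad
\mathcal N=\frac{\mathcal M}{\sqrt{\alpha'_{\min}}}.
\end{gather*}
It is also assumed there that $g$ and $g^{-1}$ are twice differentiable, which
we do not need.

\begin{corollary}[the main theorem of \cite{FR}]
Under (\ref{FRhyp}), in each of the three norms above,
\[
\dim_H\A<M:=\frac1\gamma\Bigl[\Bigl(\frac{2\nu_0+1}{4\nu_0^2}\Bigr)^2
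+\frac12\mathcal N^2\Bigr].
\]
\end{corollary}

\begin{proof}
Condition (\ref{hyp}) holds with $V=V^0$ and $L=1/\nu_0$. Put
$\rho=V/\sqrt\gamma$. Since $v_0\le V$,
\[
\mathcal M^2\ge\frac8e\cdot6V\ge16V,\qquad
\frac1{\alpha'_{\min}}\ge\frac12\Bigl(\frac8V+\frac{2V}\gamma\Bigr)
=\frac{4+\rho^2}V.
\]
Hence $\frac12\mathcal N^2\ge8(4+\rho^2)\ge4(2+\rho)^2$. By the inequality of
arithmetic and geometric means,
\[
\gamma M>\frac{L^4}{16}+4(2+\rho)^2\ge L^2(2+\rho)=\gamma D,
\]
and Theorem \ref{main} applies.
\end{proof}

\begin{remark}
The dimension is finite in the weighted norms as well. If $\alpha<\beta$ both
satisfy (\ref{alpha}), then $\A$ is bounded in $C_\beta$ and
$|f|_\alpha\le|f|_0^{1-\alpha/\beta}|f|_\beta^{\alpha/\beta}$. The same
coverings therefore give $\dim_B\A\le D/(1-\alpha/\beta)$ in $C_\alpha$.
\end{remark}

For fixed kinetics and small heat losses, $D$ grows like $\gamma^{-3/2}$,
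whereas $M$ grows like $\gamma^{-3}$. We do not claim that $D$ is sharp. The
computations in \cite{FR2} give a correlation dimension close to $2$ in a
chaotic regime, and the argument above says nothing about the case $\gamma=0$.

\end{document}
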